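\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem{exmp}{Example}[section]
\newcommand{\Xt}[1]{X^{(#1)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Data thinning without sufficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when one random variable can be turned into several independent ones, each informative about an unknown parameter, if the pieces need not reconstruct the original. Generalized data thinning requires reconstruction, and so applies only to distributions of sufficient statistics. We show that independence alone is far more widely available. Let $X=\theta+\varepsilon$, where $\varepsilon$ has any known distribution on $\R^d$. Then $X$ can be turned into $K$ exactly independent folds that each localize $\theta$ if and only if the integer part of $\varepsilon$ has finite R\'enyi entropy of order $1/K$. On the real line, two folds are available whenever the variance is finite, at the cost of a universal constant factor in accuracy. We give explicit recipes for Laplace, logistic and Student noise, and show that the first two retain the most information possible. Finally, we prove that discarding information cannot overcome an unknown variance: for $N_n(\mu,\sigma^2I_n)$ with both parameters unknown, every procedure that yields independent folds is sample splitting in rotated coordinates, followed by separate processing of each fold.
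\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we have one noisy measurement $X_i=\theta_i+\varepsilon_i$ of each of $n$ unknown quantities, and consider two tasks:
\begin{list}{}{}
\item{\emph{Scenario 1.}} We pick out the coordinates that look most interesting, and then report confidence intervals for them.
\item{\emph{Scenario 2.}} We denoise the measurements with a complicated algorithm, and then estimate its error.
\end{list}
Both would be easy with two independent measurements of every $\theta_i$. Sample splitting \citep{cox} does not supply them, since it sends each $X_i$ to one fold only.

If $\varepsilon_i$ is Gaussian with known variance, then adding and subtracting an independent copy of the noise does supply them \citep{rasines,leiner}. \citet{neufeld} extended this device to convolution-closed families. \citet{gdt} then defined \emph{generalized data thinning}, which draws folds $\Xt1,\ldots,\Xt K$ given $X$, without knowledge of the parameter, so that
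\begin{itemize}
\item[] (i) $X$ is a function of the folds; and (ii) the folds are mutually independent.
\end{itemize}
They showed that the function in (i) must be a sufficient statistic. Two limitations remain, both noted in the recent review of \citet{review}:
\begin{enumerate}
\item Few families are covered. Up to a change of variables, the univariate location and scale families listed by \citet{gdt} come from three noise distributions: the Gaussian, the exponential, and the logarithm of a gamma. Laplace, logistic, Student and uniform errors are all left out.
\item Nuisance parameters get in the way. The Gaussian recipe needs the variance and the negative binomial recipe needs the overdispersion, which is a serious obstacle in applications \citep{hivert}.
\end{enumerate}

Validity in Scenarios 1 and 2 rests on (ii) alone; property (i) concerns efficiency. In this paper we drop (i) and ask what becomes of the two limitations. For additive noise, the first essentially disappears. The second turns out to be imposed by independence itself.

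Our contributions are as follows; see also Table~\ref{tab:main}.
\begin{enumerate}
\item We determine how many independent folds, each localizing $\theta$, can be drawn from an arbitrary location family on $\R^d$ (Theorem~\ref{thm:main}). No density or smoothness is assumed. The converse covers all randomized procedures, while the construction only adds noise to $X$.
\item We bound the cost. It is a constant factor under a moment condition, and it vanishes as the noise approaches a Gaussian. For bounded noise, the distribution need not be known, provided that we can draw from it.
\item We give explicit recipes for three standard families, and find the best possible allocation of Fisher information for Laplace noise and, among identically distributed folds, for logistic noise.
\item We describe every way of drawing independent folds from $N_n(\mu,\sigma^2I_n)$ with both parameters unknown (Theorem~\ref{thm:rigid}). In particular, no nonzero linear function of $\mu$ can be identified from two different folds.
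\end{enumerate}

Several earlier ideas are close to ours. In the language of \citet{blackwell}, we ask when an experiment is at least as informative as a product of experiments; for location families such comparisons are classically expressed through convolution \citep{torgersen}. The Bernoulli cloning used in average-case complexity \citep[see][]{brennan} achieves (ii) without (i) when the parameter takes two values. \citet{lou} transform Laplace, Erlang and uniform location models into other models by inverting the noise with a signed kernel and then rejection sampling. Their reductions are approximate, except for particular targets where the kernel is nonnegative. We also invert the noise, but we design a product target for which the inverse exists and is nonnegative whatever the shape of the noise. In image denoising, \citet{pang} and \citet{monroy} use the Gaussian and natural exponential family recipes. On the negative side, \citet{gdt} show that the Cauchy family cannot be thinned by addition, and \citet{cov} show that one multivariate Gaussian with an arbitrary unknown covariance matrix cannot be thinned. Both arguments use (i).

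Section~\ref{sec:proposal} defines lossy thinning and states the main theorem. Section~\ref{sec:general} studies the cost for general noise, and Section~\ref{sec:named} treats named families. Section~\ref{sec:counter} concerns nuisance parameters, and Section~\ref{sec:discussion} closes with a discussion. All proofs are in the supplementary materials.

\begin{table}[t]
\centering\scriptsize
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c||c|c|c|}
\hline
Noise or family & Noise in each of $K$ folds & Fisher information kept & Reference\\
\hline\hline
Any, with finite R\'enyi entropy of order $1/K$ & smooth, i.i.d. & & Theorem~\ref{thm:main}\\
Any, with an exponential moment & one fixed shape, scale $O(K)$ & & Theorem~\ref{thm:explicit}\\
\hline
Laplace with rate $\lambda$ & Laplace with rate $\lambda/K$ & $1/K$ (optimal) & Example~\ref{ex:laplace}\\
Logistic & logit of $\mathrm{Beta}(1/K,1/K)$ & $3/(K+2)$ (optimal) & Example~\ref{ex:logistic}\\
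Student $t_\nu$, $\nu>K-1$ & scaled $t_{(\nu+1)/K-1}$ & $\frac{(\nu+3)(\nu+1-K)}{\nu(\nu+1+2K)}$ & Example~\ref{ex:t}\\
\hline
$N_n(\mu,\sigma^2I_n)$, both unknown & \multicolumn{2}{c|}{only rotated sample splitting} & Theorem~\ref{thm:rigid}\\
Gamma, beta, negative binomial, both unknown & \multicolumn{2}{c|}{at most one informative fold} & Proposition~\ref{prop:sidon}\\
\hline
\end{tabular}
\caption{Summary of results. The third column is the fraction of the Fisher information in $X$ held by the $K$ folds together; ``optimal'' refers to all procedures with identically distributed folds.}
\label{tab:main}
\end{table}

\section{The lossy thinning proposal}
\label{sec:proposal}

Throughout, $K\ge2$ and all sample spaces are standard Borel. We write $\|\cdot\|$ for the maximum norm on $\R^d$, and $Q_j=j+[0,1)^d$ for $j\in\Z^d$.

\begin{definition}[Lossy thinning]
\label{def:lossy}
Let $\mathcal P=\{P_\theta:\theta\in\Omega\}$. A $K$-fold \emph{lossy thinning} of $\mathcal P$ is a Markov kernel $G$, free of $\theta$, with the following property: for every $\theta$, if $X\sim P_\theta$ and $(\Xt1,\ldots,\Xt K)\mid X\sim G_X$, then $\Xt1,\ldots,\Xt K$ are mutually independent. A fold is \emph{informative} if its distribution is not the same for all $\theta$.
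\end{definition}

\begin{remark}[Earlier proposals]
Loss is permitted but not required. Generalized data thinning, direct or indirect, and the $(U,V)$-decompositions of \citet{rasines} are special cases, so our negative results apply to them.
\end{remark}

The principle that takes the place of sufficiency is unbiased estimation of products. Call a function $u(\theta)$ \emph{estimable} if $u(\theta)=\E_\theta h(X)$ for some bounded real function $h$.

\begin{proposition}[Existence of informative folds]
\label{prop:criterion}
A family has a lossy thinning with $K$ informative folds if and only if there are non-constant functions $u_1,\ldots,u_K$ such that $\prod_{k\in J}u_k$ is estimable for every $J\subseteq\{1,\ldots,K\}$.
\end{proposition}

Proposition~\ref{prop:criterion} is proven in Supplement~\ref{app:criterion}. Now consider the location family
\begin{equation}
\label{eq:loc}
X=\theta+\varepsilon,\qquad \varepsilon\sim F,\qquad\theta\in\R^d,
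\end{equation}
where $F$ is known. Scale families of positive variables take this form after a logarithm. Every such family meets the condition of Proposition~\ref{prop:criterion} with $u_k(\theta)=\cos(s^\top\theta)$ for small $s\ne0$, because a characteristic function does not vanish near the origin. But folds that reveal only a periodic function of $\theta$ are of little use. We therefore formulate one very weak and one very strong notion of usefulness.

\begin{definition}[Localizing folds]
A fold $\Xt k$ \emph{localizes} $\theta$ if there are an estimator $\hat\theta_k$ based on $\Xt k$ and a radius $R<\infty$ with $\inf_\theta P_\theta(\|\hat\theta_k-\theta\|\le R)>0$.
\end{definition}

\begin{definition}[Splitting a noise distribution]
The distribution $F$ \emph{splits into} $F_1,\ldots,F_K$ if there is a random vector $(Z_1,\ldots,Z_K)$, independent of $\varepsilon\sim F$, such that $(\varepsilon+Z_1,\ldots,\varepsilon+Z_K)\sim F_1\times\cdots\times F_K$.
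\end{definition}

If $F$ splits, then the folds $\Xt k=X+Z_k$ are exactly $K$ independent measurements of $\theta$, with known noise distributions. This is what Scenarios 1 and 2 call for. The next theorem shows that the weak and strong requirements can be met for precisely the same families.

\begin{theorem}[Main theorem]
\label{thm:main}
For any distribution $F$ on $\R^d$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{j\in\Z^d}F(Q_j)^{1/K}<\infty$.
\item[(b)] $F$ splits into $K$ copies of one distribution, which has a smooth positive density.
\item[(c)] The family \eqref{eq:loc} has a $K$-fold lossy thinning in which every fold localizes $\theta$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proven in Supplement~\ref{app:main}. Condition (a) says that the integer part of $\varepsilon$ has finite R\'enyi entropy of order $1/K$. It holds whenever $\E\|\varepsilon\|^q<\infty$ for some $q>d(K-1)$, since by H\"older's inequality
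\begin{equation}
\label{eq:holder}
\sum_{\|j\|>M}F(Q_j)^{1/K}\le\{\E(1+\|\varepsilon\|)^q\}^{1/K}\Big(\sum_{\|j\|>M}\|j\|^{-q/(K-1)}\Big)^{1-1/K}.
\end{equation}
Thus bounded noise, even noise with only two values, gives any number of folds. If $\varepsilon$ has independent coordinates, then we can thin them one at a time, and only the case $d=1$ is needed.

\begin{remark}[Heavy tails]
For Student noise with $\nu$ degrees of freedom, (a) holds exactly when $K<\nu+1$. The Cauchy family sits on the boundary: no procedure draws two independent localizing folds from one Cauchy observation, although this is possible for every $\nu>1$.
\end{remark}

The construction behind (b) has two steps. We give the folds a density whose Fourier transform is supported near the origin, so that the noise has to be inverted only at low frequencies. This produces a signed density for $(Z_1,\ldots,Z_K)$. We then thicken the tails of the folds, without enlarging the Fourier support, until the signed density is nonnegative. The tails required behave like the $K$th root of those of $F$, and (a) says that they are integrable.

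\section{Thinning general location families}
\label{sec:general}

In Section~\ref{sec:near} we bound the cost of thinning under moment conditions. In Section~\ref{sec:light} we give an explicit formula for light-tailed noise, and an algorithm that uses only draws from $F$.

\subsection{Thinning nearly Gaussian noise}
\label{sec:near}

Fix positive weights $w_1,\ldots,w_K$ that sum to one. After rescaling, Gaussian data thinning splits $N_d(0,\Sigma)$ into the distributions $N_d(0,\Sigma/w_k)$, with no loss. \citet{gdt} ask what happens to thinning when the assumed family is only approximately right. The next result shows that, for a known departure from normality, a vanishing correction restores exact independence.

\begin{theorem}[Gaussian thinning is stable]
\label{thm:stable}
Suppose that $F_n\to N_d(0,\Sigma)$ weakly, where $\Sigma$ is positive semidefinite and may be zero, and that
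\begin{equation}
\label{eq:tight}
\lim_{M\to\infty}\sup_n\sum_{\|j\|>M}F_n(Q_j)^{1/K}=0.
\end{equation}
Then for all large $n$, $F_n$ splits into $N_d(0,\Sigma/w_k)*H_n$, $k=1,\ldots,K$, where the distributions $H_n$ have smooth positive densities and converge weakly to the point mass at zero.
\end{theorem}

By \eqref{eq:holder}, condition \eqref{eq:tight} holds if a moment of order $q>d(K-1)$ stays bounded. When $\Sigma$ is nonsingular, the folds converge in total variation to those of Gaussian thinning, while being exactly independent for each large $n$. The case $\Sigma=0$ gives a guarantee that is uniform over noise distributions.

\begin{corollary}[The cost is a constant factor]
\label{cor:constant}
Let $q>d(K-1)$ and $\alpha\in(0,1)$. There is a constant $C=C(d,K,q,\alpha)$ such that, for every $\sigma>0$, every $F$ with $\E\|\varepsilon\|^q\le\sigma^q$ splits into $K$ identical distributions for which $P_\theta(\|\Xt k-\theta\|\le C\sigma)\ge1-\alpha$.
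\end{corollary}

Both results are proven in Supplement~\ref{app:stable}. Taking $d=1$ and $K=q=2$ covers all centered noise with finite variance. In Scenarios 1 and 2 with independent errors, the constant does not grow with the number of measurements.

\subsection{Thinning light-tailed noise}
\label{sec:light}

Let $d=1$. We fix an even, positive, bounded probability density $\rho$ with finite variance and compactly supported Fourier transform, whose derivatives satisfy
\begin{equation}
\label{eq:rho}
|\rho^{(m)}(x)|\le\rho(x)\qquad\text{for all $x\in\R$ and $m\ge1$.}
\end{equation}
Such a density is constructed in Lemma~\ref{lem:rho}. For $\tau_1,\ldots,\tau_K>0$, and for a function $g$ on $\R^K$, put
\[
p(z)=\prod_{k=1}^K\tau_k\rho(\tau_kz_k),\qquad \Delta_tg(z)=g(z)-g(z_1-t,\ldots,z_K-t).
\]

\begin{theorem}[One fold distribution for all light-tailed noise]
\label{thm:explicit}
Let $\tau=\sum_k\tau_k$, and suppose that $\E e^{\tau|\varepsilon|}\le3/2$. Then $F$ splits into the distributions with densities $\tau_k\rho(\tau_k\,\cdot)$. The vector $(Z_1,\ldots,Z_K)$ may be given the density
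\[
\psi=p+\sum_{m\ge1}\E\,\Delta_{\varepsilon_1}\cdots\Delta_{\varepsilon_m}p,\qquad\text{where }\varepsilon_1,\varepsilon_2,\ldots\overset{iid}{\sim}F.
\]
\end{theorem}

With $\tau_k=\tau/K$, each fold is unbiased for $\theta$ and has standard deviation of order $K/\tau$. Theorem~\ref{thm:optimal}(a) below shows that the order $K$ cannot be improved in general. Since $F$ enters $\psi$ only through expectations, measurements of pure noise can stand in for knowledge of $F$.

\begin{algorithm}[Thinning bounded noise of unknown distribution]
\label{alg:box}
Suppose that $|\varepsilon|\le b$, with $b$ known, and that we can obtain draws from $F$ that are independent of each other and of $X$. Choose $\tau_1,\ldots,\tau_K$ that sum to $b^{-1}\log(4/3)$.
\begin{enumerate}
\item Independently draw $Z\sim p$ and an integer $M\ge1$ with $P(M=m)=2\cdot3^{-m}$. Obtain fresh draws $\varepsilon_1,\ldots,\varepsilon_M$ from $F$.
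\item Accept $Z$ with probability $\{2+3^M\Delta_{\varepsilon_1}\cdots\Delta_{\varepsilon_M}p(Z)/p(Z)\}/3$. Otherwise return to Step 1.
\item Output $\Xt k=X+Z_k$ for $k=1,\ldots,K$.
\end{enumerate}
\end{algorithm}

\begin{corollary}
\label{cor:box}
For every $F$ on $[-b,b]$, the folds produced by Algorithm~\ref{alg:box} are independent, and $\Xt k-\theta$ has density $\tau_k\rho(\tau_k\,\cdot)$. The algorithm uses $9/4$ draws from $F$ on average.
\end{corollary}

Theorem~\ref{thm:explicit} and Corollary~\ref{cor:box} are proven in Supplement~\ref{app:explicit}. Using a random number of draws to obtain an exact acceptance probability is in the spirit of Bernoulli factories \citep{keane}.

\section{Thinning Laplace, logistic and Student noise}
\label{sec:named}

The constructions above make no attempt to obtain good constants. For standard families we can do much better.

\subsection{Explicit recipes}

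Three known thinnings are splittings in our sense \citep{neufeld,gdt}. The first is the Gaussian one. Second, write $\mathrm{LG}(\alpha)$ for the distribution of the logarithm of a $\mathrm{Gamma}(\alpha,1)$ variable. It splits into the $\mathrm{LG}(w_k\alpha)$, using $Z_k=\log D_k$ with $D\sim\mathrm{Dirichlet}(w_1\alpha,\ldots,w_K\alpha)$. Third, $\mathrm{Exp}(\lambda)$ splits into the $\mathrm{Exp}(w_k\lambda)$: we pick one index with probabilities $w_1,\ldots,w_K$, set its $Z_k$ to zero, and draw each of the others independently from its $\mathrm{Exp}(w_k\lambda)$ distribution. These can be combined.

\begin{remark}[Sums and differences of noise]
\label{rem:conv}
If the distributions of independent variables $\varepsilon$ and $\varepsilon'$ split by means of independent vectors $Z$ and $Z'$, then that of $\varepsilon\pm\varepsilon'$ splits by means of $Z\pm Z'$. Indeed, the $2K$ variables $\varepsilon+Z_k$ and $\varepsilon'+Z_k'$ are independent.
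\end{remark}

\begin{exmp}[Thinning Laplace noise]
\label{ex:laplace}
The density $\frac\lambda2e^{-\lambda|x|}$ is that of a difference of two $\mathrm{Exp}(\lambda)$ variables. By Remark~\ref{rem:conv}, it splits into Laplace distributions with rates $w_k\lambda$. The $k$th fold has Fisher information $w_k^2\lambda^2$.
\end{exmp}

\begin{exmp}[Thinning logistic noise]
\label{ex:logistic}
The density $e^x/(1+e^x)^2$ is that of a difference of two $\mathrm{LG}(1)$ variables. It therefore splits into the distributions of $\operatorname{logit}B_k$, where $B_k\sim\mathrm{Beta}(w_k,w_k)$. The $k$th fold has score $w_k(2B_k-1)$, and hence Fisher information $w_k^2/(1+2w_k)$.
\end{exmp}

\begin{exmp}[Thinning Student noise]
\label{ex:t}
Let $T_\nu$ be the distribution with density proportional to $(1+x^2)^{-(\nu+1)/2}$. If $\nu_1,\ldots,\nu_K>0$ satisfy $\sum_k(\nu_k+1)=\nu+1$, then $T_\nu$ splits into $T_{\nu_1},\ldots,T_{\nu_K}$; see Supplement~\ref{app:t}. This covers the whole range $K<\nu+1$ allowed by Theorem~\ref{thm:main}. For instance, one observation with $t_3$ noise gives two independent observations with Cauchy noise.
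\end{exmp}

\subsection{Optimal allocation of information}

The Laplace and logistic families are differentiable in quadratic mean. Hence so is any fold drawn from them, and its score is the conditional expectation of the score of $X$ \citep{lecam}. Write $I_k(\theta)$ for the Fisher information in $\Xt k$.

\begin{theorem}[The exact price of independence]
\label{thm:optimal}
Consider any $K$-fold lossy thinning of \eqref{eq:loc}, and any $\theta$.
\begin{enumerate}
\item[(a)] For Laplace noise with rate $\lambda$, we have $\sum_k\sqrt{I_k(\theta)}\le\lambda$.
\item[(b)] For logistic noise, if the folds are identically distributed under every value of the parameter, then $I_k(\theta)\le1/\{K(K+2)\}$.
\end{enumerate}
Equality holds in Example~\ref{ex:laplace}, and in Example~\ref{ex:logistic} with $w_k=1/K$, respectively.
\end{theorem}

The proof is in Supplement~\ref{app:optimal}. The information in $X$ is $\lambda^2$ in case (a) and $1/3$ in case (b). So two identically distributed folds can keep half of it for Laplace noise and three quarters for logistic noise, and no more.

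\section{Counterexamples}
\label{sec:counter}

One might hope that enough added noise would also mask an unknown dispersion parameter. We now show that it cannot.

\subsection{An unknown variance leaves only sample splitting}

If $X\sim N_n(\mu,\sigma^2I_n)$, then its projections onto orthogonal subspaces are independent, whatever the value of $\sigma$. This is sample splitting after a rotation. The next theorem says that nothing else is possible, however much information we are willing to lose. We write $\Pi_E$ for the orthogonal projection onto $E$.

\begin{theorem}[Thinning a Gaussian with unknown mean and variance]
\label{thm:rigid}
Let $\mathcal P$ consist of the distributions $N_n(\mu,\sigma^2I_n)$, with $(\mu,\sigma)$ in a non-empty open subset of $\R^n\times(0,\infty)$. A kernel $G$ is a lossy thinning of $\mathcal P$ if and only if there are mutually orthogonal subspaces $E_1,\ldots,E_K$ of $\R^n$ and Markov kernels $G^{(1)},\ldots,G^{(K)}$ such that
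\[
G_x=G^{(1)}_{\Pi_{E_1}x}\times\cdots\times G^{(K)}_{\Pi_{E_K}x}\qquad\text{for almost every }x.
\]
\end{theorem}

The distribution of the $k$th fold then depends on $\mu$ only through $\Pi_{E_k}\mu$. So that fold can identify $c^\top\mu$ only if $c\in E_k$, and no $c\neq0$ can be served by two folds. This remains true when $\sigma$ is known to lie in an arbitrarily short open interval.

Theorem~\ref{thm:rigid} is proven in Supplement~\ref{app:rigid}. Its core is the fact that two bounded solutions of the heat equation with everywhere orthogonal gradients depend on orthogonal sets of coordinates. The statement is global: the harmonic functions $x_1^2-x_2^2$ and $x_1x_2$ show that boundedness cannot simply be dropped. It is related to the unlinking problem of \citet{klr}, which concerns polynomials that are independent under a single Gaussian distribution. The last step of our proof resembles unlinking arguments for convex functions \citep{harge}.

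\subsection{Some families have only one informative fold}

\begin{proposition}
\label{prop:sidon}
Let $\mathcal P$ be a full-rank exponential family with sufficient statistic $S$, and suppose that $S(x)+S(x')$ determines the unordered pair $\{x,x'\}$. Then every lossy thinning of $\mathcal P$ has at most one informative fold.
\end{proposition}

The proof is in Supplement~\ref{app:sidon}. The hypothesis holds for the Bernoulli family, so the impossibility result of \citet{gdt} for that family survives the removal of (i). It also holds for the gamma and beta families with both parameters unknown, where $S(x)+S(x')$ determines $x+x'$ and $xx'$. Finally, a negative binomial variable is a Poisson draw with a gamma mean, so any lossy thinning of the negative binomial family yields one of the gamma family with the same fold distributions. Hence one count with unknown mean and unknown overdispersion cannot give two independent informative folds.

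\section{Discussion}
\label{sec:discussion}

Sufficiency governs whether thinning can be done for free. Whether it can be done at all is a different question, and for location families the answer depends only on the tails of the noise. An unknown dispersion is a real obstruction. To get past it, one must restrict the mean, settle for approximate independence, or bring in outside information as Algorithm~\ref{alg:box} does.

Our results are theoretical, and the general constructions are likely to be wasteful in practice. We have found the best allocation of information for only two families. In particular, we do not know whether Example~\ref{ex:t} is the best splitting of Student noise. In each example of Section~\ref{sec:named}, the density of a fold is proportional to a power of the density of $F$. It would be useful to know which other distributions split in this way.

\begin{thebibliography}{99}
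\small
\bibitem[Blackwell(1953)]{blackwell} Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.
\bibitem[Brennan and Bresler(2020)]{brennan} Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. arXiv:2005.08099.
\bibitem[Cox(1975)]{cox} Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. \emph{Biometrika} 62, 441--444.
\bibitem[Dharamshi et~al.(2023)]{gdt} Dharamshi, A., Neufeld, A., Motwani, K., Gao, L. L., Witten, D. and Bien, J. (2023). Generalized data thinning using sufficient statistics. arXiv:2303.12931.
\bibitem[Dharamshi et~al.(2024)]{cov} Dharamshi, A., Neufeld, A., Gao, L. L., Bien, J. and Witten, D. (2024). Decomposing Gaussians with unknown covariance. arXiv:2409.11497.
\bibitem[Halgreen(1979)]{halgreen} Halgreen, C. (1979). Self-decomposability of the generalized inverse Gaussian and hyperbolic distributions. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 47, 13--17.
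\bibitem[Harg\'e(2005)]{harge} Harg\'e, G. (2005). Characterization of equality in the correlation inequality for convex functions, the U-conjecture. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41, 753--765.
\bibitem[Hivert et~al.(2024)]{hivert} Hivert, B., Agniel, D., Thi\'ebaut, R. and Hejblum, B. P. (2024). Practical limitations for real-life application of data fission and data thinning in post-clustering differential analysis. arXiv:2405.13591.
\bibitem[H\"ormander(1990)]{hormander} H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. Springer.
\bibitem[Kagan et~al.(1973)]{klr} Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley.
\bibitem[Keane and O'Brien(1994)]{keane} Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. \emph{ACM Transactions on Modeling and Computer Simulation} 4, 213--219.
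\bibitem[Le~Cam and Yang(1988)]{lecam} Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Annals of Statistics} 16, 483--520.
\bibitem[Leiner et~al.(2021)]{leiner} Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2021). Data fission: splitting a single data point. arXiv:2112.11079.
\bibitem[Lou et~al.(2024)]{lou} Lou, M., Bresler, G. and Pananjady, A. (2024). Computationally efficient reductions between some statistical models. arXiv:2402.07717.
\bibitem[Monroy et~al.(2024)]{monroy} Monroy, B., Bacca, J. and Tachella, J. (2024). Generalized Recorrupted-to-Recorrupted: self-supervised learning beyond Gaussian noise. arXiv:2412.04648.
\bibitem[Neufeld et~al.(2023)]{neufeld} Neufeld, A., Dharamshi, A., Gao, L. L. and Witten, D. (2023). Data thinning for convolution-closed distributions. arXiv:2301.07276.
\bibitem[Neufeld et~al.(2026)]{review} Neufeld, A., Perry, R. and Witten, D. (2026). Inference conditional on selection: a review. arXiv:2604.09779.
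\bibitem[Pang et~al.(2021)]{pang} Pang, T., Zheng, H., Quan, Y. and Ji, H. (2021). Recorrupted-to-Recorrupted: unsupervised deep learning for image denoising. \emph{Proceedings of CVPR}.
\bibitem[Rasines and Young(2021)]{rasines} Rasines, D. G. and Young, G. A. (2021). Splitting strategies for post-selection inference. arXiv:2102.02159.
\bibitem[Torgersen(1991)]{torgersen} Torgersen, E. (1991). \emph{Comparison of Statistical Experiments}. Cambridge University Press.
\end{thebibliography}

\newpage
\section*{Supplementary Materials}
\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:criterion}}
\label{app:criterion}

\begin{proof}
Given informative independent folds, choose sets $A_k$ for which $u_k(\theta)=P_\theta(\Xt k\in A_k)$ is not constant. Then $\prod_{k\in J}u_k$ is the expectation of $G_X(\Xt k\in A_k\text{ for all }k\in J)$.

Conversely, let the bounded function $h_J$ have expectation $\prod_{k\in J}u_k$, with $h_\emptyset=1$. For $y\in\{-1,1\}^K$, set
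\[
G_x(\{y\})=2^{-K}\sum_J\delta^{|J|}h_J(x)\prod_{k\in J}y_k.
\]
These numbers sum to one over $y$, and are nonnegative for small $\delta>0$. Their expectation under $P_\theta$ is $\prod_k\{1+\delta y_ku_k(\theta)\}/2$, so the folds are independent and informative.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:stable} and Corollary~\ref{cor:constant}}
\label{app:stable}

We write $\hat\omega(s)=\int e^{is^\top x}\omega(dx)$, and identify integrable functions with measures.

\begin{lemma}
\label{lem:rho}
There is an even, positive, bounded probability density $\rho$ on $\R$ with finite variance such that $\hat\rho$ has compact support and \eqref{eq:rho} holds. In particular, $\rho(x-t)\le e^{|t|}\rho(x)$.
\end{lemma}

\begin{proof}
Let $b$ be an even Schwartz probability density with $\supp\hat b\subseteq[-1,1]$; the normalized square of the Fourier transform of an even smooth bump on $[-1/2,1/2]$ will do. Let $c$ be the density proportional to $(1+x^2)^{-2}$, and put $\rho_0=b*c$. From $1+x^2\le2(1+y^2)\{1+(x-y)^2\}$ we get
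\[
\tfrac14(1+y^2)^{-2}\le c(x-y)/c(x)\le4(1+y^2)^2.
\]
Hence $\rho_0\ge C^{-1}c$ for a constant $C$, and $|\rho_0^{(m)}|\le4c\int(1+y^2)^2|b^{(m)}(y)|\,dy$. By Fourier inversion,
\[
(1+y^2)^3|b^{(m)}(y)|\le\int_{-1}^1\big|(1-\partial_s^2)^3\{s^m\hat b(s)\}\big|\,ds\le C'(1+m)^6.
\]
So there is an $L$ with $|\rho_0^{(m)}|\le L^m\rho_0$ for all $m\ge1$. Take $\rho(x)=\rho_0(x/L)/L$. The last claim follows from $|(\log\rho)'|\le1$.
\end{proof}

For a finite signed measure $\omega$ on $\R^d$, define
\[
\|\omega\|_K=\sum_{j\in\Z^d}|\omega|(Q_j)^{1/K}.
\]
This quantity is countably subadditive in $\omega$, is finite for Schwartz functions, and satisfies $|\omega|(\R^d)\le\|\omega\|_K^K$. Since $Q_i+Q_j$ is a union of $2^d$ of the cubes, breaking both measures into their restrictions to cubes gives
\begin{equation}
\label{eq:algebra}
\|\omega*\omega'\|_K\le2^d\|\omega\|_K\|\omega'\|_K.
\end{equation}

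The next lemma inverts the noise at low frequencies. It uses the Neumann series from the usual proof of Wiener's lemma.

\begin{lemma}
\label{lem:invert}
Let $F_n$ be as in Theorem~\ref{thm:stable}, let $\Gamma=N_d(0,\Sigma)$, and let $B\subset\R^d$ be compact. For all large $n$ there are real signed measures $\omega_n$ with $(1+\hat\omega_n)\hat F_n=\hat\Gamma$ on $B$ and $\|\omega_n\|_K\to0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a real Schwartz function with $\hat\kappa=1/\hat\Gamma$ on $B$, obtained by multiplying $1/\hat\Gamma$ by an even smooth cutoff. Put $e_n=\kappa*(\Gamma-F_n)$, so that $1-\hat e_n=\hat F_n/\hat\Gamma$ on $B$.

We claim that $\|e_n\|_K\to0$. Given $\delta>0$, use \eqref{eq:tight} to choose a continuous, compactly supported $\chi:\R^d\to[0,1]$ with $\|(1-\chi)\Gamma\|_K\le\delta$ and $\|(1-\chi)F_n\|_K\le\delta$ for all $n$. The functions $\kappa*(\chi\Gamma-\chi F_n)$ tend to zero pointwise, by weak convergence. They are also bounded by $C(1+\|x\|)^{-K(d+1)}$, with $C$ free of $n$. Dominated convergence, first on each cube and then over cubes, gives $\|\kappa*(\chi\Gamma-\chi F_n)\|_K\to0$. By \eqref{eq:algebra}, $\limsup\|e_n\|_K\le2^{d+1}\|\kappa\|_K\delta$, which proves the claim.

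For large $n$, put $\omega_n=\sum_{m\ge1}e_n^{*m}$. Then $\|\omega_n\|_K\le\sum_{m\ge1}(2^d\|e_n\|_K)^m\to0$, and $1+\hat\omega_n=1/(1-\hat e_n)$.
\end{proof}

The following lemma thickens the tails. Its geometric series is of the kind used to construct weights in harmonic analysis (the Rubio de Francia iteration).

\begin{lemma}
\label{lem:positive}
Let $\pi$ be a bounded probability density on $\R^d$ with $\pi(x-t)\le L\pi(x)$ for all $x$ and all $t\in Q_0$. Suppose that $\eta=L\|\omega\|_K<1$. Then there is a probability measure $\Lambda$ on $\Z^d$ with $\Lambda(\{0\})\ge1-\eta$ such that $a=\pi*\Lambda$ satisfies
\[
\int\prod_{k=1}^Ka(z_k-t)\,|\omega|(dt)\le\prod_{k=1}^Ka(z_k)\qquad\text{for all }z_1,\ldots,z_K\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $v$ be the measure on $\Z^d$ with masses $v_j=L|\omega|(Q_j)^{1/K}$. Its total mass is $\eta$. Put $\Lambda=(1-\eta)\sum_{m\ge0}v^{*m}$, so that $v*a=a-(1-\eta)\pi\le a$. As a mixture of translates of $\pi$, the density $a$ satisfies $a(z-t)\le La(z-j)$ for $t\in Q_j$. Therefore
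\[
\int\prod_ka(z_k-t)\,|\omega|(dt)\le\sum_j\prod_k\{v_ja(z_k-j)\}\le\prod_k\sum_jv_ja(z_k-j)\le\prod_ka(z_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Fix $h>0$, and let $\pi(x)=\prod_{i=1}^dh^{-1}\rho(x_i/h)$. It meets the hypothesis of Lemma~\ref{lem:positive} with $L=e^{d/h}$. Let $B$ be the compact set of sums of $K$ points of $\supp\hat\pi$; it contains $0$. For large $n$, take $\omega_n$ from Lemma~\ref{lem:invert} and then $a_n$ from Lemma~\ref{lem:positive}. The density $a_n$ is smooth and positive, $\supp\hat a_n\subseteq\supp\hat\pi$, and $a_n\to\pi$ in $L^1$. Define
\[
\psi_n(z)=\prod_ka_n(z_k)+\int\prod_ka_n(z_k-t)\,\omega_n(dt).
\]
Lemma~\ref{lem:positive} shows that $\psi_n\ge0$. Writing $s_+=s_1+\cdots+s_K$, we have
\[
\hat\psi_n(s_1,\ldots,s_K)=\{1+\hat\omega_n(s_+)\}\prod_k\hat a_n(s_k).
\]
This equals one at the origin, so $\psi_n$ is a probability density.

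Next, draw $N_k\sim\Gamma_k=N_d(0,\Sigma/w_k)$ independently, and let $\bar N=\sum_kw_kN_k$. Then $\bar N\sim\Gamma$ is independent of $(N_k-\bar N)_k$, so the latter vector has characteristic function $\prod_k\hat\Gamma_k(s_k)/\hat\Gamma(s_+)$. Independently draw $Z'\sim\psi_n$ and $\varepsilon\sim F_n$, and put $Z_k=N_k-\bar N+Z_k'$. The characteristic function of $(\varepsilon+Z_k)_k$ is
\[
\frac{\hat F_n(s_+)\{1+\hat\omega_n(s_+)\}}{\hat\Gamma(s_+)}\prod_k\hat\Gamma_k(s_k)\hat a_n(s_k).
\]
The fraction equals one if $s_+\in B$, and the product vanishes otherwise. So $F_n$ splits into the distributions $\Gamma_k*a_n$.

For each $h$, this holds for all large $n$, and $a_n\to\pi$. Letting $h=h_n$ tend to zero slowly enough gives the distributions $H_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Suppose that $C=n$ fails for every $n$. After rescaling, we obtain distributions $F_n$ with $\E\|\varepsilon\|^q\le n^{-q}$, none of which splits into $K$ copies of a distribution giving mass at least $1-\alpha$ to $\{\|x\|\le1\}$. But $F_n$ converges to the point mass at zero, and \eqref{eq:tight} holds by \eqref{eq:holder}. This contradicts Theorem~\ref{thm:stable} with $\Sigma=0$.
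\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
\emph{(a) implies (b).} Let $F_n$ be the distribution of $\varepsilon/n$. The sets $nQ_j$ are disjoint, and each is a union of cubes $Q_i$ with $\|i\|\ge\|j\|$. By subadditivity of $x^{1/K}$,
\[
\sum_{\|j\|>M}F_n(Q_j)^{1/K}\le\sum_{\|i\|>M}F(Q_i)^{1/K},
\]
so \eqref{eq:tight} holds. By Theorem~\ref{thm:stable} with $\Sigma=0$, some $F_n$ splits into $K$ copies of $H_n$. Multiplying by $n$ gives (b).

\emph{(b) implies (c).} Take $\hat\theta_k=\Xt k=X+Z_k$.

\emph{(c) implies (a).} Choose $R<\infty$ and $c>0$ with $P_\theta(\|\hat\theta_k-\theta\|\le R)\ge c$ for all $k$ and $\theta$. For $j\in\Z^d$, let
\[
h_j(x)=G_x\big(\|\hat\theta_k-j\|\le R+1\text{ for all }k\big),\qquad g_j(\theta)=\E h_j(\theta+\varepsilon).
\]
By independence, $g_j(\theta)=\prod_kP_\theta(\|\hat\theta_k-j\|\le R+1)$. Any point is within distance $R+1$ of at most $(2R+3)^d$ lattice points. The inequality of arithmetic and geometric means thus gives
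\begin{equation}
\label{eq:upper}
\sum_jg_j(\theta)^{1/K}\le\frac1K\sum_k\sum_jP_\theta(\|\hat\theta_k-j\|\le R+1)\le(2R+3)^d\qquad\text{for all }\theta.
\end{equation}

Put $\delta=c^K/2$, and choose $M$ with $P(\|\varepsilon\|>M)\le\delta$. For $\theta\in Q_j$ we have $g_j(\theta)\ge2\delta$, and hence $\E[h_j(\theta+\varepsilon)1\{\|\varepsilon\|\le M\}]\ge\delta$. Integrating over $\theta\in Q_j$ yields
\begin{equation}
\label{eq:mass}
\int_{\|x-j\|\le M+1}h_j(x)\,dx\ge\delta.
\end{equation}

Now let $B=\{\theta:\|\theta\|\le M+2\}$. When $F(Q_j)>0$, define $m_j(\theta)=\E[h_j(\theta+\varepsilon)\mid\varepsilon\in Q_j]$. For every $t\in Q_j$, the set $B+t$ contains the domain of integration in \eqref{eq:mass}, so $\int_Bm_j\ge\delta$. Because $g_j\ge F(Q_j)m_j$ and $0\le m_j\le1$, we have $g_j^{1/K}\ge F(Q_j)^{1/K}m_j$. Integrating \eqref{eq:upper} over $B$, we conclude that
\[
\delta\sum_jF(Q_j)^{1/K}\le(2M+4)^d(2R+3)^d<\infty.\qedhere
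\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:explicit} and Corollary~\ref{cor:box}}
\label{app:explicit}

\begin{proof}
Let $D=\sum_k\partial/\partial z_k$, and let $\mathbf 1=(1,\ldots,1)$. By \eqref{eq:rho} and the multinomial theorem, $|D^mp|\le\tau^mp$. As $p$ is bounded, $t\mapsto p(z-t\mathbf 1)$ equals its Taylor series everywhere. Up to sign, $\Delta_{t_1}\cdots\Delta_{t_m}p(z)$ is the sum of those terms in the power series of $p\{z-(t_1+\cdots+t_m)\mathbf 1\}$ in which every $t_i$ appears. Hence
\begin{equation}
\label{eq:diff}
|\Delta_{t_1}\cdots\Delta_{t_m}p|\le p\prod_{i=1}^m\big(e^{\tau|t_i|}-1\big).
\end{equation}

Write $\bar\Delta g=\E\Delta_\varepsilon g$, so that $\psi=\sum_{m\ge0}\bar\Delta^mp$. By \eqref{eq:diff}, $|\bar\Delta^mp|\le2^{-m}p$. So the series converges in $L^1$, and $\psi\ge0$. Each term with $m\ge1$ integrates to zero, so $\psi$ is a probability density. If $Z\sim\psi$ is independent of $\varepsilon$, then $Z+\varepsilon\mathbf 1$ has density $\E\psi(\cdot-\varepsilon\mathbf 1)=\psi-\bar\Delta\psi=p$. This proves the theorem.

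In Algorithm~\ref{alg:box}, each factor in \eqref{eq:diff} is at most $1/3$, so the acceptance probability lies in $[1/3,1]$. Given $Z$, its expectation is $\frac23\psi(Z)/p(Z)$. The accepted value therefore has density $\psi$, and the theorem applies. The expected number of rounds is $3/2$ and $\E M=3/2$, so Wald's identity gives $9/4$ draws.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}
\label{app:optimal}

\begin{proof}
Fix $\theta$, let $f_\theta$ be the density of $X$, and let $Y=(\Xt1,\ldots,\Xt K)$. Put $s=\partial_\theta f_\theta(X)/f_\theta(X)$ and $s_k=\E_\theta[s\mid\Xt k]$, so that $I_k(\theta)=\operatorname{Var}_\theta s_k$. For bounded functions $b_k$, differentiate the identity
\begin{equation}
\label{eq:product}
\E_\theta\prod_kb_k(\Xt k)=\prod_k\E_\theta b_k(\Xt k)
\end{equation}
in $\theta$. This shows that $s$ and $\sum_ks_k$ have the same integral against every such product, so $\E_\theta[s\mid Y]=\sum_ks_k$.

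(a) Here $|s|\le\lambda$, so $|\sum_ks_k|\le\lambda$ almost surely. Let $\ell_k$ be the length of the smallest interval containing the support of $s_k$. By independence, $\sum_k\ell_k\le2\lambda$. The claim follows from $\operatorname{Var}_\theta s_k\le\ell_k^2/4$.

(b) Here $s=\tanh\{(X-\theta)/2\}$, and $r=\partial_\theta^2f_\theta(X)/f_\theta(X)$ equals $(3s^2-1)/2$. Put $r_k=\E_\theta[r\mid\Xt k]$, which has mean zero. Differentiating \eqref{eq:product} twice and using Jensen's inequality gives
\[
\sum_kr_k+\sum_{k\ne l}s_ks_l=\E_\theta[r\mid Y]\ge\tfrac12\Big\{3\Big(\sum_ks_k\Big)^2-1\Big\}\quad\text{almost surely.}
\]
The functions $s_k$ and $r_k$ are the densities of the first two derivatives in $\theta$ of the distribution of $\Xt k$, with respect to that distribution. So the pairs $(s_k,r_k)$ are independent and identically distributed. By continuity, the inequality holds at any $K$ points of their common support. Taking all $K$ points equal, we obtain
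\[
Kr_1+K(K-1)s_1^2\ge(3K^2s_1^2-1)/2\quad\text{almost surely.}
\]
Taking expectations gives $K(K+2)I_1(\theta)\le1$.

The cases of equality follow from the values computed in Examples~\ref{ex:laplace} and~\ref{ex:logistic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
\label{app:rigid}

Here $|\cdot|$ is the Euclidean norm, and $\xi\cdot\zeta=\sum_j\xi_j\zeta_j$, without conjugation. For a bounded measurable $f:\R^n\to\R$, let $\tilde f$ be the tempered distribution for which
\[
u_f(x,t):=\E f(x+\sqrt tN)=\langle\tilde f,\,e^{i\xi\cdot x-t|\xi|^2/2}\rangle,\qquad N\sim N_n(0,I_n).
\]
Thus $\tilde f$ is a normalized Fourier transform of $f$. Its support, the \emph{spectrum} of $f$, is closed and symmetric about the origin.

We use two classical facts about nonzero tempered distributions $m$ and $m'$ on $\R$ that are supported in $[0,\infty)$.
\begin{enumerate}
\item[(F1)] $\min\supp(m*m')=\min\supp m+\min\supp m'$. This is Titchmarsh's theorem \citep[Theorem~4.3.3]{hormander}, applied after cutting off both distributions far to the right.
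\item[(F2)] The Laplace transform $L(t)=\langle m,e^{-ts}\rangle$ satisfies $\limsup_{t\to\infty}t^{-1}\log|L(t)|\ge-\min\supp m$.
\end{enumerate}
To see (F2), suppose that $|L(t)|\le Ce^{-s_1t}$ for real $t\ge1$, where $s_1>\min\supp m$. For a suitable integer $l$, the function $t^{-l}e^{s_1t}L(t)$ is of exponential type on $\{\Re t\ge1\}$, and is bounded on the line $\Re t=1$ and on $[1,\infty)$. By the Phragm\'en--Lindel\"of principle in each quadrant, it is bounded on the half-plane. The Paley--Wiener--Schwartz theorem \citep[Section~7.4]{hormander} then gives $\supp m\subseteq[s_1,\infty)$, a contradiction.

\begin{lemma}[Orthogonal gradients force orthogonal spectra]
\label{lem:unlink}
Let $f,g:\R^n\to\R$ be bounded and measurable, with spectra $S$ and $T$. If $\nabla_xu_f\cdot\nabla_xu_g=0$ on $\R^n\times(0,\infty)$, then $\xi\cdot\eta=0$ for all $\xi\in S$ and $\eta\in T$.
\end{lemma}

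\begin{proof}
We may assume that $S$ and $T$ are non-empty and that $S\ne\{0\}$. For $\zeta\in\mathbb C^n$ and $b\in\R^n$, define
\[
U_t(\zeta)=\langle\tilde f,\,e^{t(\xi\cdot\zeta-|\xi|^2/2)}\rangle,\qquad A(b)=\sup_{\xi\in S}\Big(\xi\cdot b-\frac{|\xi|^2}2\Big)=\frac{|b|^2-\operatorname{dist}(b,S)^2}2.
\]
Define $V_t$ and $B$ in the same way from $g$ and $T$. The functions $A$ and $B$ are finite, convex and even. The functions $U_t$ and $V_t$ are entire, and $U_t(ix/t)=u_f(x,t)$. By analytic continuation,
\begin{equation}
\label{eq:orth}
\nabla U_t\cdot\nabla V_t=0\quad\text{on }\mathbb C^n.
\end{equation}
Steps 1--3 pass to the limit $t\to\infty$ in \eqref{eq:orth} to show that $\nabla A\cdot\nabla B=0$ almost everywhere. Step 4 then uses convexity.

\emph{Step 1: an upper bound.} Uniformly for $\zeta$ in a compact set, as $t\to\infty$,
\begin{equation}
\label{eq:step1}
t^{-1}\log|U_t(\zeta)|\le A(\Re\zeta)+o(1).
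\end{equation}
Indeed, let $S_\delta$ be the $\delta$-neighborhood of $S$, and define $A_\delta$ from $S_\delta$ as $A$ was defined from $S$. We may multiply the test function by a cutoff with bounded derivatives that equals one near $S$ and is supported in $S_\delta$. Since $\tilde f$ is tempered, there is an $l$ such that, for $t\ge1$,
\[
|U_t(\zeta)|\le C_\delta t^l\sup_{\xi\in S_\delta}(1+|\xi|)^le^{t(\xi\cdot\Re\zeta-|\xi|^2/2)}\le C_\delta't^le^{(t-1)A_\delta(\Re\zeta)}.
\]
As $\delta\to0$, $A_\delta\to A$ locally uniformly, which gives \eqref{eq:step1}. The same holds for $V_t$ and $B$.

\emph{Step 2: both bounds are attained together.} Fix $b\in\R^n$, and let $s_0=\operatorname{dist}(b,S)^2/2$. For $x\in\R^n$, define a tempered distribution $m_x$ on $\R$, supported in $[s_0,\infty)$, by
\[
\langle m_x,\chi\rangle=\langle\tilde f,\,e^{i\xi\cdot x}\chi(|\xi-b|^2/2)\rangle.
\]
Then $U_t(b+ix/t)=e^{t|b|^2/2}\langle m_x,e^{-ts}\rangle$. Let $\chi$ be a compactly supported test function equal to one near $s_0$. The distribution $\chi(|\xi-b|^2/2)\tilde f$ has compact support. It is nonzero, since it agrees with $\tilde f$ near a point of $S$ closest to $b$. So $x\mapsto\langle m_x,\chi\rangle$ is real-analytic and not identically zero, and it vanishes only on a null set. Using a sequence of such $\chi$ with supports shrinking to $\{s_0\}$, we find that $\min\supp m_x=s_0$ for almost every $x$.

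Fix an $x$ for which this holds for $f$ and the corresponding statement holds for $g$. Put $\zeta_t=b+ix/t$. The Laplace transform of a convolution is the product of the transforms, so (F1) and (F2) give
\[
\limsup_{t\to\infty}t^{-1}\log|U_t(\zeta_t)V_t(\zeta_t)|\ge A(b)+B(b).
\]
Together with Step 1, this yields a sequence $t\to\infty$ along which
\begin{equation}
\label{eq:step2}
t^{-1}\log|U_t(\zeta_t)|\to A(b)\quad\text{and}\quad t^{-1}\log|V_t(\zeta_t)|\to B(b).
\end{equation}

\emph{Step 3: convergence of gradients.} Suppose that $A$ and $B$ are differentiable at $b$, as they are at almost every point, and work along the sequence in \eqref{eq:step2}. Apply Step 1 on the closed ball of radius one about $b$ in $\mathbb C^n$. Choose $r_t\to0$ so slowly that the errors in \eqref{eq:step1} and \eqref{eq:step2}, for both $U_t$ and $V_t$, are $o(r_t)$. On the unit ball of $\mathbb C^n=\R^{2n}$, define the subharmonic function
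\[
\Phi_t(w)=\frac{t^{-1}\log|U_t(\zeta_t+r_tw)|-A(b)}{r_t}-\nabla A(b)\cdot\Re w.
\]
Then $\sup\Phi_t\le o(1)$ and $\Phi_t(0)\to0$. By the sub-mean value inequality, $\Phi_t\to0$ in $L^1$ of the unit ball.

It follows that the gradient of $\Phi_t$ tends to zero in $L^1$ of the ball of radius $1/2$. We recall the standard argument. The Laplacians of the $\Phi_t$ are positive measures that tend to zero as distributions, so their masses on the ball of radius $3/4$ tend to zero. On that ball, $\Phi_t$ is the Newtonian potential of this mass (logarithmic if $n=1$) plus a harmonic function. The potential and its gradient tend to zero in $L^1$, because the kernel and its gradient are locally integrable. The harmonic part then tends to zero in $L^1$, so its gradient does so uniformly on the smaller ball.

Away from the zeros of $U_t$, which form a closed null set,
\[
2\,\partial_w\Phi_t(w)=\frac{\nabla U_t}{tU_t}(\zeta_t+r_tw)-\nabla A(b).
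\]
So, as functions of $w$ on the ball of radius $1/2$, $\nabla U_t/(tU_t)\to\nabla A(b)$ in measure. Likewise $\nabla V_t/(tV_t)\to\nabla B(b)$ in measure. By \eqref{eq:orth}, $\nabla A(b)\cdot\nabla B(b)=0$.

\emph{Step 4: convexity.} Let $E$ be the span of $S$. The function $A$ depends only on the projection of its argument onto $E$. It tends to infinity on $E$, because $S$ contains a basis of $E$ together with its negatives. For $y\in E^\perp$, put $B_y(v)=B(v+y)$, $v\in E$. By Step 3 and Fubini's theorem, for almost every $y$ we have $\nabla A\cdot\nabla B_y=0$ almost everywhere on $E$.

Fix such a $y$, and let $\Lambda_y$ be the Laplacian of $B_y$ on $E$, which is a positive measure. For any constant $C$, the function $(C-A)_+$ is Lipschitz with compact support in $E$. Integrating by parts,
\[
\int_E(C-A)_+\,d\Lambda_y=\int_{E\cap\{A<C\}}\nabla A\cdot\nabla B_y=0.
\]
Hence $\Lambda_y=0$. So $B_y$ is convex and harmonic, and therefore affine. Letting $y\to0$ shows that $B$ is affine on $E$. Being even, it is constant on $E$. Finally, $B(v)\ge\eta\cdot v-|\eta|^2/2$ for all $v\in E$ and $\eta\in T$, which forces $\eta\perp E$.
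\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
A kernel of the stated form gives independent folds, because the projections $\Pi_{E_k}X$ are independent.

Conversely, let $G$ be a lossy thinning. For Borel sets $A_1,\ldots,A_K$, put $f_{k,A_k}(x)=G_x(\Xt k\in A_k)$, abbreviated to $f_k$, and $h(x)=G_x(A_1\times\cdots\times A_K)$. Independence says that
\begin{equation}
\label{eq:heat}
u_h(\mu,t)=\prod_ku_{f_k}(\mu,t)
\end{equation}
for $(\mu,t)=(\mu,\sigma^2)$ in an open set. Both sides are real-analytic, so \eqref{eq:heat} holds on $\R^n\times(0,\infty)$. Letting $t\to0$ gives
\begin{equation}
\label{eq:factor}
h=\prod_kf_k\quad\text{almost everywhere.}
\end{equation}

Now take all the sets except $A_k$ and $A_l$ to be the whole space. By \eqref{eq:heat}, $u_{f_k}$, $u_{f_l}$ and their product all solve the heat equation. The product rule gives $\nabla u_{f_k}\cdot\nabla u_{f_l}=0$. Let $E_k$ be the span of the spectra of $f_{k,A}$ over all Borel sets $A$. By Lemma~\ref{lem:unlink}, the subspaces $E_1,\ldots,E_K$ are mutually orthogonal.

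A bounded function $f$ with spectrum in a subspace $E$ agrees almost everywhere with a function of $\Pi_Ex$. Indeed, for each Schwartz function $\chi$ on $E$, the bounded function $y\mapsto\int_Ef(v+y)\chi(v)\,dv$ on $E^\perp$ has spectrum in $\{0\}$. It is therefore a bounded polynomial, that is, a constant, and it suffices to apply this to a countable dense set of $\chi$.

Define the kernel $G^{(k)}_v(A)=\E f_{k,A}(v+\Pi_{E_k^\perp}N)$ for $v\in E_k$. By the previous paragraph, $f_{k,A}(x)=G^{(k)}_{\Pi_{E_k}x}(A)$ for almost every $x$. Applying \eqref{eq:factor} to a countable generating $\pi$-system of rectangles completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sidon}}
\label{app:sidon}

\begin{proof}
Suppose that $\Xt1$ and $\Xt2$ are both informative. Choose sets $A_1$ and $A_2$ such that $f(x)=G_x(\Xt1\in A_1)$ and $g(x)=G_x(\Xt2\in A_2)$ have non-constant expectations, and put $h(x)=G_x(\Xt1\in A_1,\Xt2\in A_2)$. Let $X,X'\overset{iid}{\sim}P_\theta$. By independence of the folds,
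\[
W=h(X)+h(X')-f(X)g(X')-f(X')g(X)
\]
has mean zero for every $\theta$. Being symmetric in $X$ and $X'$, it is a bounded function of $S(X)+S(X')$; this function is measurable because an injective Borel map has a Borel inverse. The statistic $S(X)+S(X')$ is complete, so $W=0$ almost surely.

Fix $\theta$, multiply $W$ by $\{f(X)-\E_\theta f\}\{g(X')-\E_\theta g\}$, and take expectations. This gives
\[
\operatorname{Var}_\theta(f)\operatorname{Var}_\theta(g)+\operatorname{Cov}_\theta(f,g)^2=0.
\]
So $f$ or $g$ is constant $P_\theta$-almost surely. All members of the family have the same null sets, so the expectation of that function is constant in the parameter, a contradiction.
\end{proof}

\section{Derivation of the Student recipe}
\label{app:t}

\begin{proof}[Proof of Example~\ref{ex:t}]
Let $N\sim N_K(0,I_K)$ and $V_k\sim\chi^2_{\nu_k}$ all be independent. Then $\xi_k=N_k/\sqrt{V_k}\sim T_{\nu_k}$, independently over $k$. The sum $V=\sum_kV_k\sim\chi^2_{\nu+1-K}$ is independent of the unit vector $e$ with entries $e_k=\sqrt{V_k/V}$. Put
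\[
N_0=e^\top N,\qquad N^\perp=N-N_0e,\qquad Y=N^\perp/\sqrt V,\qquad W=V+|N^\perp|^2=V(1+|Y|^2).
\]
Given $e$, the four quantities $N_0\sim N(0,1)$, $V$, $|N^\perp|^2\sim\chi^2_{K-1}$ and $N^\perp/|N^\perp|$ are independent. The sum of two independent chi-squared variables is independent of their ratio. So, given $e$, the variables $N_0$, $W\sim\chi^2_\nu$ and $Y$ are independent. It follows that $\xi_0=N_0/\sqrt W\sim T_\nu$ is independent of $(e,Y)$, and
\[
\xi_k=\sqrt{1+|Y|^2}\;\xi_0+Y_k/e_k.
\]

The Student distribution is self-decomposable \citep{halgreen}. That is, for every $c\ge1$, the ratio $\hat T_\nu(cs)/\hat T_\nu(s)$ is a characteristic function. The corresponding distribution is weakly continuous in $c$, since $\hat T_\nu$ is continuous and positive. Given $(e,Y)$, draw $U$ from this distribution with $c=\sqrt{1+|Y|^2}$, and set $Z_k=U+Y_k/e_k$. If $\varepsilon\sim T_\nu$ is independent of everything else, then given $(e,Y)$ the sum $\varepsilon+U$ is distributed as $c\,\xi_0$. Therefore $(\varepsilon+Z_k)_k$ has the same distribution as $(\xi_k)_k$, namely $T_{\nu_1}\times\cdots\times T_{\nu_K}$.
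\end{proof}

\end{document}
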